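\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}

\title{On the comparison of the Q and S constructions for exact $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Barwick's theorem that the $Q$ construction of an
exact $\infty$-category deloops its algebraic $K$-theory. One bisimplicial set
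of diagrams restricts both to the $Q$ construction and to the $S$ construction.
Two explicit simplicial homotopies, together with the uniqueness of the cofibers
of a flag, show that these restrictions are weak equivalences. Neither edgewise
subdivision nor complete Segal spaces are needed.
\end{abstract}

\maketitle

\tableofcontents

Barwick extended Quillen's $Q$ construction to exact $\infty$-categories $\C$ and
obtained a natural equivalence $K(\C)\simeq\Omega Q(\C)$ \cite[Th.~3.10]{B}. His
proof adapts that of Waldhausen \cite[\S1.9]{W} and has three steps. First,
edgewise subdivision preserves homotopy types. Second, a filtered object of
length $2n+1$, with all its subquotients, can be reconstructed from $n$
composable spans; this takes both limits and colimits (see also
\cite[Th.~5.3]{HSV}). Third, the spaces of such chains of spans form a complete
Segal space, so a theorem of Joyal and Tierney \cite{JT} relates them to the
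simplicial set $Q(\C)$. Recently Raptis and Steimle gave another proof. They
deduce it from a stronger theorem on the categorical realization of bisimplicial
spaces \cite[Th.~2.10]{RS}, by way of Thomason's model of $K$-theory.

We prove the theorem (Th.~\ref{thm:main}) by a direct argument with the
simplicial set $Q(\C)$. The idea is to equip an object $X$ with a flag
$A_0\rightarrowtail\cdots\rightarrowtail A_p\rightarrowtail X$ and the quotients
$A_b/A_a$. If we fix $X$, the flag can be pushed up to $X$, which leaves the $Q$
construction (Pr.~\ref{prp:alpha}). If we fix the quotients, $X$ can be shrunk to
$A_p$ and everything divided by $A_0$, which leaves the $S$ construction
(Pr.~\ref{prp:gamma}). On a suitable poset, both deformations merely reindex a
given diagram. The only objects that have to be constructed are the cofibers of a
flag (Lm.~\ref{lem:flags}). The comparison does not use the fact that $Q(\C)$ is
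an $\infty$-category, but we check this separately at the end
(Pr.~\ref{prp:horns}).

The ingredients have classical sources. Comparing two objects through a
bisimplicial set that maps to both is the method of Quillen's proof of Theorem~A
\cite[\S1]{Q}. Dividing a flag by its first term is the device by which
Thomason's model is compared with the $S$ construction \cite[end of \S1.3]{W}.
Trading triangular diagrams for rectangular ones underlies the comparison of the
codiagonal and the diagonal of a bisimplicial set \cite{CR}, and also \cite{RS},
which is the closest earlier work. Our contribution is the poset of
Cnstr.~\ref{cnstr:P}, on which these steps reduce to two formulas.


\section{Conventions on exact $\infty$-categories}
We work with quasicategories and identify posets with their nerves. The largest
Kan complex in an $\infty$-category $\mathscr{D}$ is written $\iota\mathscr{D}$.

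\begin{dfn}[\cite{B,Bheart}]
An \df{exact $\infty$-category} is a small additive $\infty$-category $\C$ with
two subcategories containing the equivalences, whose morphisms are called
\df{ingressive} ($\rightarrowtail$) and \df{egressive} ($\twoheadrightarrow$),
subject to the following axioms.
\begin{enumerate}
\item Every map $0\to X$ is ingressive. Pushouts of ingressives along arbitrary
maps exist and are ingressive.
\item Every map $X\to0$ is egressive. Pullbacks of egressives along arbitrary
maps exist and are egressive.
\item A square is a pushout with ingressive top and egressive left side if and
only if it is a pullback with ingressive bottom and egressive right side.
\end{enumerate}
The squares in (3) are called \df{ambigressive}. A functor is \df{exact} if it
preserves zero objects, the two classes of morphisms, and the pushouts and
pullbacks in (1) and (2).
\end{dfn}

Thus ambigressive squares have ingressive horizontal arrows and egressive
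vertical arrows, and they are closed under horizontal and vertical composition.
A square with ingressive top whose vertical arrows are equivalences is
ambigressive. From now on, $\C$ is an exact $\infty$-category.

\begin{dfn}
Let $\Ar[p]\subset[p]\times[p]$ be the poset of pairs $(a;b)$ with $a\leq b$. Let
$S_p(\C)\subset\Fun(\Ar[p],\C)$ be the full subcategory of those $G$ such that,
for all $a\leq b\leq c$, the object $G(a;a)$ is zero, the map
$G(a;b)\to G(a;c)$ is ingressive, and the square
\[
\begin{tikzcd}
G(a;b)\ar[r,tail]\ar[d]&G(a;c)\ar[d]\\
G(b;b)\ar[r,tail]&G(b;c)
\end{tikzcd}
\]
is a pushout. The \df{algebraic $K$-theory} of $\C$ is
$K(\C)=\Omega|\iota S_{\bullet}(\C)|$.
\end{dfn}

Apart from formal properties of pushouts and functor categories, we use two
general results.

\begin{nul}[Realization lemma {\cite[Ch.~IV, \S1]{GJ}}]\label{nul:real}
If a map of bisimplicial sets is a weak homotopy equivalence for each fixed value
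of the first index, or for each fixed value of the second, then it induces a
homotopy equivalence of realizations.
\end{nul}

\begin{nul}[Uniqueness of Kan extensions {\cite[Pr.~4.3.2.15]{HTT}}]\label{nul:kan}
Let $I\subset J$ be a full subposet. Restriction is a trivial fibration from the
$\infty$-category of functors $J\to\C$ that are left Kan extended from $I$ to the
$\infty$-category of functors $I\to\C$ that have a colimit over
$\{x\in I: x\leq y\}$ for every $y\in J$. Such a colimit may be computed on any
cofinal subposet. A full subposet is cofinal if every point has a least upper
bound in it, since its inclusion is then a right adjoint. The dual statements
hold for right Kan extensions.
\end{nul}


\section{Grids and the $Q$ construction}
The diagrams in the $Q$ construction and in the $S$ construction obey the same
rule: rectangles go to ambigressive squares. We use this rule to interpolate
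between them.

\begin{dfn}
A \df{shape} is a full subposet $P$ of the product of a poset of \emph{rows} and
a poset of \emph{columns}, together with a set of \emph{marked} points. A
\df{rectangle} in $P$ consists of rows $\rho\leq\rho'$ and columns $c\leq d$ that
meet in points of $P$; equalities are allowed. A \df{grid} on $P$ is a functor
$Y\colon P\to\C$ that sends marked points to zero objects and every rectangle to
an ambigressive square
\[
\begin{tikzcd}
Y(\rho;c)\ar[r,tail]\ar[d,two heads]&Y(\rho;d)\ar[d,two heads]\\
Y(\rho';c)\ar[r,tail]&Y(\rho';d).
\end{tikzcd}
\]
A \df{map of shapes} $P\to P'$ is a map that preserves marked points and is
induced by a monotone map of rows and a monotone map of columns. It sends
rectangles to rectangles, so \emph{grids pull back to grids}.
\end{dfn}

\begin{dfn}
Let $\Tw_q=\{(j;i)\in[q]^{\op}\times[q]: i\leq j\}$, with no marked points. The
\df{$Q$ construction} $Q(\C)$ is the simplicial set whose $q$-simplices are the
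grids $X$ on $\Tw_q$. We write $X_{ij}=X(j;i)$, so that an edge is a span
$X_{00}\twoheadleftarrow X_{01}\rightarrowtail X_{11}$. This is exactly the
simplicial set of \cite[Df.~3.3 and 3.8]{B}.
\end{dfn}

\begin{ntn}
Let $U_p=\{(r;b)\in\{-1,0,\dots,p\}\times[p]: r\leq b\}$, with the points $(a;a)$
marked. It consists of $\Ar[p]$ and an extra top row, which is a copy of $[p]$.
Let $\widetilde{\F}_p\subset\Fun(U_p,\C)$ be the full subcategory of grids. Let
$\F_p\subset\Fun([p],\C)$ be the full subcategory of \df{flags}, that is, chains
of ingressives.
\end{ntn}

The next lemma is the usual fact that a flag determines its quotients (compare
\cite[Lm.~1.2.2.4]{HA}).

\begin{lem}\label{lem:flags}
A functor $G\colon U_p\to\C$ is a grid if and only if
\begin{itemize}
\item[$(*)$] its top row is a flag, each $G(a;a)$ is zero, and for
$0\leq a\leq b\leq p$ the square with rows $-1,a$ and columns $a,b$ is a pushout.
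\end{itemize}
Restriction to the top row is a trivial fibration $\widetilde{\F}_p\to\F_p$.
\end{lem}

\begin{proof}
Grids satisfy $(*)$. Conversely, assume $(*)$. By the pasting law, every
rectangle with upper row $-1$ is sent to a pushout, and hence so is every
rectangle. The horizontal arrows are pushouts of arrows of the top row, so they
are ingressive. For $r<s\leq b$, the vertical arrow $G(r;b)\to G(s;b)$ is the
pushout of the egressive $G(r;s)\to G(s;s)\simeq0$ along an ingressive, so it is
egressive. Thus $G$ is a grid.

Let $I$ be the union of the top row and the marked points. No point of the top
row is $\geq$ a marked point. Hence $G|_I$ is right Kan extended from the top row
exactly when each $G(a;a)$ is zero. For $0\leq a<b$, the span
$(a;a)\leftarrow(-1;a)\to(-1;b)$ is cofinal in $\{x\in I: x\leq(a;b)\}$. Hence
the left Kan extension from $I$ to $U_p$ exists when the top row is a flag, and
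it is characterized by the pushout condition in $(*)$. Now apply
\ref{nul:kan} twice.
\end{proof}

\begin{cnstr}\label{cnstr:P}
For $p,q\geq0$, take as rows the pairs
$(r,j)\in\{-1,0,\dots,p\}\times[q]^{\op}$, and as columns the chain
\[
0<1<\dots<p<0'<1'<\dots<q'.
\]
Let $P_{p,q}$ be the union of the two shapes
\[
\Theta_{p,q}=\{(-1,j;c): c\leq j'\}
\quad\text{and}\quad
U_p\times[q]^{\op}=\{(r,j;b): b\in[p],\ r\leq b\},
\]
with the points $(a,j;a)$ marked. It contains $\Tw_q$ as the part with primed
columns, and $\Ar[p]\times[q]^{\op}$ as the part with $r\geq0$. For $p=2$, the
part of a grid on $P_{p,q}$ with a fixed value of $j$ looks like this:
\[
\begin{tikzcd}[column sep=small,row sep=small]
A_0\ar[r,tail]\ar[d,two heads]&A_1\ar[r,tail]\ar[d,two heads]
 &A_2\ar[r,tail]\ar[d,two heads]&X_{0j}\ar[r,tail]&\cdots\ar[r,tail]&X_{jj}\\
0\ar[r,tail]&A_1/A_0\ar[r,tail]\ar[d,two heads]&A_2/A_0\ar[d,two heads]\\
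&0\ar[r,tail]&A_2/A_1\ar[d,two heads]\\
&&0
\end{tikzcd}
\]

Let $B_{p,q}$ be the set of grids on $P_{p,q}$, and let $T_{p,q}$ be the set of
grids on $\Theta_{p,q}$. Monotone maps in the variable $[p]$ act on the indices
$r\geq0$ and the unprimed columns. Monotone maps in the variable $[q]$ act on $j$
and the primed columns. These are maps of shapes, so $B$ and $T$ are bisimplicial
sets.

Restricting to $\Tw_q$, to $\Theta_{p,q}$, and to $\Ar[p]\times[q]^{\op}$ gives
maps of bisimplicial sets
\[
Q(\C)_q\xleftarrow{\ \alpha\ }T_{p,q}\xleftarrow{\ \beta\ }B_{p,q}
\xrightarrow{\ \gamma\ }\bigl((\iota S_p(\C))^{\op}\bigr)_q,
\]
the first term being constant in $p$. To see that $\gamma$ lands where stated,
let $Y\in B_{p,q}$. For each $j$, its restriction to $\Ar[p]\times\{j\}$ lies in
$S_p(\C)$. For $k\leq j$, the map $Y(a,j;b)\to Y(a,k;b)$ is a pushout of the map
$Y(a,j;a)\to Y(a,k;a)$ between zero objects, so it is an equivalence.
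\end{cnstr}

\begin{lem}\label{lem:recognize}
A functor $Y\colon P_{p,q}\to\C$ is a grid if and only if its restrictions to
$\Theta_{p,q}$ and to each layer $U_p\times\{j\}$ are grids.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, consider a rectangle with rows
$(r,j)\leq(s,k)$ and columns $c\leq d$. If $s=-1$, it lies in $\Theta_{p,q}$.
Otherwise $0\leq s\leq c\leq d\leq p$, and we cut it along the row $(s,j)$. The
upper half lies in a layer, so it suffices to show that the vertical arrows of
the lower half are equivalences. For $b\in\{c,d\}$, the arrow
$Y(s,j;b)\to Y(s,k;b)$ is the induced map of horizontal cofibers of the square
with rows $(-1,j),(-1,k)$ and columns $s,b$. That square lies in $\Theta_{p,q}$,
so it is a pushout, and the arrow is an equivalence.
\end{proof}


\section{The comparison of $Q$ and $S$}
We now treat $\alpha$, $\beta$, and $\gamma$ in turn, each with one simplicial
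index held fixed.

\begin{prp}\label{prp:alpha}
For each $q$, the map $\alpha$ is a homotopy equivalence from $T_{\bullet,q}$ to
the discrete simplicial set $Q(\C)_q$.
\end{prp}

\begin{proof}
For a monotone map $u\colon[p]\to[1]$, let $g_u$ send each column $a\in[p]$ with
$u(a)=1$ to $0'$, and fix all other columns and all rows. It is monotone, and it
carries $\Theta_{p,q}$ into itself because $0'\leq j'$ for all $j$. So it is a
map of shapes. Its definition is natural in $([p],u)$, and therefore
$(Y,u)\mapsto Y\circ g_u$ is a simplicial homotopy
$T_{\bullet,q}\times\Delta^1\to T_{\bullet,q}$. For $u\equiv0$, the map $g_u$ is
the identity. For $u\equiv1$, it retracts $\Theta_{p,q}$ onto $\Tw_q$.
Composition with this retraction is thus a section of $\alpha$ that is homotopy
inverse to $\alpha$.
\end{proof}

\begin{prp}\label{prp:beta}
For each $p$, the map $\beta\colon B_{p,\bullet}\to T_{p,\bullet}$ is a trivial
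fibration.
\end{prp}

\begin{proof}
A point with $r\geq0$ is incomparable with a point in a primed column. Hence
every chain in $P_{p,q}$ lies in $\Theta_{p,q}$ or in $U_p\times[q]^{\op}$. So a
functor on $P_{p,q}$ is a pair of functors on these two posets that agree on
their intersection $[p]\times[q]^{\op}$. By Lm.~\ref{lem:recognize}, the square
of restriction maps
\[
\begin{tikzcd}
B_{p,\bullet}\ar[r]\ar[d,"\beta"']&\widetilde{\F}_p^{\,\op}\ar[d]\\
T_{p,\bullet}\ar[r]&\F_p^{\op}
\end{tikzcd}
\]
is therefore a pullback of simplicial sets. Its right side is a trivial fibration
by Lm.~\ref{lem:flags}.
\end{proof}

\begin{prp}\label{prp:gamma}
For each $p$, the map $\gamma\colon B_{p,\bullet}\to(\iota S_p(\C))^{\op}$ is a
homotopy equivalence.
\end{prp}

\begin{proof}
For a monotone map $t\colon[q]\to[1]$, let $h_t$ act on rows by
\[
(r,j)\longmapsto(\max\{r,-t(j)\},\,j).
\]
On columns, let it send each $i'$ with $t(i)=0$ to $p$ and fix the others. Both
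maps are monotone. We check that $h_t$ carries each point $(r,j;c)$ of $P_{p,q}$
into $P_{p,q}$.
\begin{itemize}
\item[---] If $r\geq0$, the point is fixed. In particular, marked points are
fixed.
\item[---] If $r=-1$ and $t(j)=1$, the row is fixed and the column does not
increase, so the image lies in $\Theta_{p,q}$.
\item[---] If $r=-1$ and $t(j)=0$, then $t(i)=0$ for all $i\leq j$, so the image
is $(0,j;b)$ for some $b\in[p]$.
\end{itemize}
Thus $h_t$ is a map of shapes. Its definition is natural in $([q],t)$, and
therefore $(Y,t)\mapsto Y\circ h_t$ is a simplicial homotopy
$B_{p,\bullet}\times\Delta^1\to B_{p,\bullet}$. For $t\equiv1$, the map $h_t$ is
the identity. For $t\equiv0$, it is the retraction
\[
h(r,j;c)=(\max\{r,0\},\,j;\,\min\{c,p\})
\]
of $P_{p,q}$ onto $\Ar[p]\times[q]^{\op}$.

If $G$ is a $q$-simplex of $(\iota S_p(\C))^{\op}$, then $G\circ h$ is a grid by
Lm.~\ref{lem:recognize}. Indeed, on $\Theta_{p,q}$ its horizontal arrows are
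ingressive and its vertical arrows are equivalences, and on each layer it
satisfies condition $(*)$ of Lm.~\ref{lem:flags}. So $G\mapsto G\circ h$ is a
section of $\gamma$, and the homotopy above shows that it is homotopy inverse to
$\gamma$.
\end{proof}

\begin{thm}\label{thm:main}
For every exact $\infty$-category $\C$, there is an equivalence of pointed spaces
$|Q(\C)|\simeq|\iota S_{\bullet}(\C)|$, natural in $\C$. Consequently
$K(\C)\simeq\Omega Q(\C)$, naturally in $\C$.
\end{thm}

\begin{proof}
By the three propositions and \ref{nul:real}, the maps
\[
|Q(\C)|\xleftarrow{\ \alpha\ }|T|\xleftarrow{\ \beta\ }|B|
\xrightarrow{\ \gamma\ }|(\iota S_{\bullet}(\C))^{\op}|
\]
are homotopy equivalences. A simplicial set and its opposite have naturally
homeomorphic realizations, so the last space is $|\iota S_{\bullet}(\C)|$.

The three maps are restrictions, so they commute strictly with exact functors.
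The last term sends equivalences of exact $\infty$-categories to homotopy
equivalences, and hence all four terms do. As in \cite[Df.~3.8]{B}, we therefore
obtain functors, and natural equivalences between them, on the $\infty$-category
$\mathbf{Exact}_{\infty}$ of exact $\infty$-categories. Each term sends the
initial object $\Delta^0$ of $\mathbf{Exact}_{\infty}$ to a point. So the
equivalences are naturally pointed, the base point being the constant diagram at
a zero object. Taking loop spaces finishes the proof.
\end{proof}

\begin{nul}
The argument has formed no pullback in $\C$ and has not used additivity. It
applies to any Waldhausen $\infty$-category with a subcategory of egressives that
contains the equivalences and the maps $X\to0$ and is stable under pushout along
ingressives. In that setting, an ambigressive square is to mean a pushout of an
egressive along an ingressive.
\end{nul}


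\section{Inner horns in the $Q$ construction}
For completeness, we recover the remaining assertion that accompanies the theorem
in \cite{B}. Nothing above depends on it. The proof is the usual passage from a
Segal condition to horn fillers (compare \cite{JT} and \cite[Pr.~3.4]{B}),
carried out directly.

\begin{prp}\label{prp:horns}
The simplicial set $Q(\C)$ is an $\infty$-category.
\end{prp}

\begin{proof}
Fix $0<k<n$. For a simplicial subset $L\subset\Delta^n$, let
$\Tw(L)\subset\Tw_n$ consist of the chains whose coordinates span a face of $L$.
Let $R(L)\subset\iota\Fun(\Tw(L),\C)$ be the union of the components whose
vertices restrict to a grid on $\Tw(\Delta^J)$ for each face $\Delta^J$ of $L$.
The vertices of $R(L)$ are the maps $L\to Q(\C)$. The functor $R$ sends
inclusions to Kan fibrations, and
$R(L\cup L')=R(L)\times_{R(L\cap L')}R(L')$. Put
$V=\Delta^{\{0,\dots,k\}}\cup\Delta^{\{k,\dots,n\}}$. We claim that
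$R(L)\to R(L\cap V)$ is a homotopy equivalence whenever $L$ is a union of faces
that contain $k$.

Suppose first that $L$ is a single face. Then $W=\Tw(L\cap V)$ is the full
subposet of $\Tw(L)$ on the points $(j;i)$ with $j\leq k$ or $k\leq i$. For
$i<k<j$, the cospan $(k;i)\to(k;k)\leftarrow(j;k)$ is coinitial in
$\{x\in W: x\geq(j;i)\}$. So every vertex $X$ of $R(L\cap V)$ has a right Kan
extension to $\Tw(L)$, given by the ambigressive pullbacks
$X_{ij}=X_{ik}\times_{X_{kk}}X_{kj}$. By the pasting law and axiom (3), each
rectangle with $i\leq k\leq j$ at all its corners is then sent to an ambigressive
square. Any other rectangle lies in $W$, or is cut by row $k$ or column $k$ into
one of this kind and one in $W$. So the extension is a grid. Conversely, every
grid is such an extension, and \ref{nul:kan} proves the claim in this case.

The general case follows from the fiber product formula by induction on the
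number of faces, since an intersection of faces containing $k$ is again such a
face. The claim applies to $\Delta^n$ and to $\Lambda^n_k$, both of which contain
$V$. Hence the Kan fibration $R(\Delta^n)\to R(\Lambda^n_k)$ is a homotopy
equivalence. It is therefore surjective on vertices, which is the required
extension property.
\end{proof}


\begin{thebibliography}{99}

\bibitem{B}
C.~Barwick, \emph{On the Q construction for exact $\infty$-categories},
arXiv:1301.4725 (2013). A later version is joint with J.~Rognes.

\bibitem{Bheart}
C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart},
Compos. Math. \textbf{151} (2015), 2160--2186.

\bibitem{CR}
A.~M. Cegarra and J.~Remedios, \emph{The relationship between the diagonal and
the bar constructions on a bisimplicial set}, Topology Appl. \textbf{153} (2005),
21--51.

\bibitem{GJ}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progr. Math.,
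vol.~174, Birkh\"auser, 1999.

\bibitem{HSV}
H.~Heine, M.~Spitzweck, and P.~Verdugo, \emph{An equivalence between two
frameworks for real algebraic K-theory}, arXiv:2410.07846 (2024).

\bibitem{JT}
A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Categories in
algebra, geometry and mathematical physics, Contemp. Math., vol.~431, Amer. Math.
Soc., 2007, pp.~277--326.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton
University Press, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Q}
D.~Quillen, \emph{Higher algebraic K-theory. I}, Algebraic K-theory I, Lecture
Notes in Math., vol.~341, Springer, 1973, pp.~85--147.

\bibitem{RS}
G.~Raptis and W.~Steimle, \emph{The span-squares adjunction}, arXiv:2606.10052
(2026).

\bibitem{W}
F.~Waldhausen, \emph{Algebraic K-theory of spaces}, Algebraic and geometric
topology, Lecture Notes in Math., vol.~1126, Springer, 1985, pp.~318--419.

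\end{thebibliography}

\end{document}
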